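\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spn}{span}

\title{Simple Tabulation, Expansion, and the Rank of Collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Simple tabulation hashes a key of $c$ characters by looking up each
character in a random table and xoring the results. Thorup [FOCS'13]
proved that if the hash value is read as $d\geq 6c$ characters, then the
function is likely to be an unbalanced expander. Two rounds of simple
tabulation therefore give highly independent hashing.

We give a short proof of his theorem. The colliding pairs of keys span
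vector spaces over $\mathbb F_2$, and we use the total dimension of these
spaces as a potential. A union bound shows that the potential is small.
As long as a collision remains, we can delete some keys and lower the
potential by at least one per deleted key. Hence a few deletions remove
all collisions, which means that we have expansion.

The proof covers unique neighbors, lossless expansion, and tables of
limited independence. It also gives a smaller error probability, in
closed form and with no asymptotic assumptions.
\end{abstract}

\section{Introduction}

\paragraph{Independent hashing}
A random function is \emph{$k$-independent} if its values on any set of
at most $k$ keys are independent and uniform \cite{WC81}. Random
polynomials have this property, but their evaluation time grows with $k$.
Siegel \cite{Sie04} showed how to avoid this growth, given a very
unbalanced expander that is compact to store and fast to query. Thorup
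\cite{Tho13} discovered that simple tabulation is such an expander. The
purpose of this paper is to give an easier explanation of why.

\paragraph{Simple tabulation hashing}
Write $[n]=\{0,\ldots,n-1\}$. Keys come from $U=\Phi^c$ and hash values
from $\Psi^d$, where $\Phi$ is a finite alphabet and $\Psi$ is the set of
bit strings of some fixed length. Given \emph{character tables}
$h_0,\ldots,h_{c-1}:\Phi\to\Psi^d$, simple tabulation \cite{Zob70} is the
function
\[
  h(x)=h_0(x_0)\oplus\cdots\oplus h_{c-1}(x_{c-1}),
\]
with $\oplus$ the bit-wise xor. Throughout, the $c$ tables are drawn
independently of one another.

\subsection{Results}

\paragraph{Expansion of simple tabulation}
For a key set $X\subseteq U$ and an output position $j\in[d]$, put
$h(X)_j=\{h(x)_j\mid x\in X\}$. The \emph{output position characters} of
$X$ form the set
\[
  \Gamma(X)=\{(j,a)\mid j\in[d],\ a\in h(X)_j\}.
\]
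Such a pair $(j,a)$ is \emph{unique} if $h(x)_j=a$ for exactly one
$x\in X$. Here is the theorem that we reprove. As in \cite{Tho13}, the
asymptotics are for $|\Phi|\to\infty$.

\begin{theorem}[{Thorup \cite[Theorem 1]{Tho13}}]\label{thm:main}
Let $d\geq 6c$, $c=|\Phi|^{o(1)}$, $(c+d)^c=|\Psi|^{o(1)}$, and
$1\leq k\leq|\Psi|^{1/(5c)}$. Let $h:\Phi^c\to\Psi^d$ be a simple
tabulation function whose tables are fully random, or merely
$k$-independent.
\begin{itemize}
\item[(a)] Except with probability $o(|\Phi|^2/|\Psi|^{d/(2c)})$, all
  non-empty sets $X$ of at most $k$ keys have a unique output position
  character.
\item[(b)] Let $\eps\in(0,1)$. Except with probability
  $o(|\Phi|^2/|\Psi|^{\eps d/(2c)})$, all non-empty sets $X$ of at most
  $k$ keys have $|\Gamma(X)|>(1-\eps)d|X|$.
\end{itemize}
\end{theorem}

Our argument gives one explicit bound that contains both parts.

\begin{theorem}\label{thm:explicit}
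Let $c,d,k$ be positive integers and $\eps\in(0,1)$. Let
$h:\Phi^c\to\Psi^d$ be a simple tabulation function with $k$-independent
tables. Except with probability at most
\[
  \delta=(c|\Phi|)^{2c}\,p^{2\eps d},
  \qquad\text{where } p=dk^{2c}/|\Psi|,
\]
all non-empty sets $X$ of at most $k$ keys have
$|\Gamma(X)|>(1-\eps)d|X|$.
\end{theorem}

\begin{proof}[Proof that Theorem~\ref{thm:explicit} implies
Theorem~\ref{thm:main}]
Round $k$ down to an integer. Since $d=|\Psi|^{o(1)}$, we eventually have
$p\leq d/|\Psi|^{3/5}\leq|\Psi|^{-5/9}$. Since $c=|\Phi|^{o(1)}$, the
error probability is then at most
\[
  \min\{1,\delta\}\leq\delta^{9/(10c)}
  \leq(c|\Phi|)^{9/5}/|\Psi|^{\eps d/c}
  =o(|\Phi|^2/|\Psi|^{\eps d/c}).
\]
This proves (b), with twice the required exponent on $|\Psi|$. Taking
$\eps=1/2$ proves (a), because a set $X$ without unique output position
characters has $|\Gamma(X)|\leq d|X|/2$.
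\end{proof}

For an example, take $\Phi=\Psi$, $d=6c$, and $u=|U|$ in the setting of
Theorem~\ref{thm:main}. The error bound in (a) is $o(u^{-1/c})$, while
Theorem~\ref{thm:explicit} gives $u^{-8/5+o(1)}$.

\paragraph{Independence of double tabulation}
Once $h$ has the property in (a), following it with a second simple
tabulation function gives $k$-independent hashing. This step is Siegel's,
and we recall it in Appendix~\ref{app:siegel}. The time and space bounds
for double and recursive tabulation
\cite[Corollary 3 and Theorem 4]{Tho13} use Theorem~\ref{thm:main} as a
black box, so our proof serves them as well.

\subsection{Thorup's proof}

\paragraph{The original argument}
Starting from a set $X$ that fails to expand, Thorup lists its input
characters by decreasing frequency. He calls a table entry derivable if a
collision determines it from the entries of earlier characters. He then
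tracks two quantities along the list: the number of derivable entries,
and the number of non-unique outputs. His key lemma compares their
increments by analyzing pairs and triples of colliding keys. An extremal
argument extracts a prefix of the list that is rich in derivable entries.
Finally, an encoding and decoding scheme shows that such a prefix is
unlikely to exist.

\paragraph{What we keep and what is new}
We owe three ideas to that proof. A collision is an equation on the
symmetric difference of two keys. The union bound should range over sets
of characters rather than sets of keys. The sets that matter consist of
the most frequent characters.

The new ingredient is Lemma~\ref{lem:key}, which bounds the loss in
expansion directly by a sum of dimensions, and which is proved by
deleting the keys that contain one character. This one-paragraph
induction replaces the two quantities, the lemma comparing them, and the
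search for a prefix. Dimension does not depend on an order, so we need no
list, no derivability, and no decoder. We also avoid a factor $2$ lost in
Thorup's key lemma. This is why (a) can be read off from (b) by Siegel's
observation \cite[Lemma 2.8]{Sie04} that expansion above $d/2$ forces a
unique neighbor.

In \cite[Sections 5 and 6]{Tho13}, Thorup sharpens his error bound by
more careful counting, arriving at sums that he evaluates by computer.
We borrow from there the way of counting symmetric differences. We do not
claim to improve his numerical bounds for 32-bit and 64-bit keys.

\subsection{Other related work}
We know of no other proof of Theorem~\ref{thm:main}; later accounts such
as \cite{DKRT15,Tho15} quote it from \cite{Tho13}. Christiani, Pagh, and
Thorup \cite{CPT15} get better trade-offs for high independence from
different, recursive constructions. The results of \cite{BBKHT23,DKRT15}
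give full randomness on one large set of keys, whereas
Theorem~\ref{thm:main} concerns all small sets at once.

Linear algebra over $\mathbb F_2$ is a standard tool for tabulation
\cite{KW12,TZ12}, and peeling off the keys that share a rare character is
an idea of P\v{a}tra\c{s}cu and Thorup \cite{PT12}. Sums of ranks over
level sets, as in Lemma~\ref{lem:key}, are familiar from the greedy
algorithm for matroids \cite{Edm71}. In coding theory, Brakensiek, Chen,
Dhar, and Zhang \cite{BCDZ25} also pass from bounds on dimensions to
bounds for arbitrary sets, using Brascamp--Lieb inequalities. Our proof
does not depend on any of these results.

\section{The rank analysis}\label{sec:rank}
We identify a key $x$ with the set $\{(i,x_i)\mid i\in[c]\}$. From now
on, a \emph{character} means an input character together with its
position, that is, an element of $[c]\times\Phi$. Sets of characters form
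a vector space over $\mathbb F_2$, with the symmetric difference $\sd$ as
addition. For a character $\alpha=(i,a)$ let $h(\alpha)=h_i(a)$, and for
a set $A$ of characters let $h(A)=\bigoplus_{\alpha\in A}h(\alpha)$. A
collision $h(x)_j=h(y)_j$ is then the linear equation $h(x\sd y)_j=0$.

\begin{definition}
For a key set $X$, a character set $L$, and an output position $j$, let
\[
  V_j(X,L)=\spn\{\,x\sd y\mid x,y\in X,\ x\sd y\subseteq L,\
  h(x)_j=h(y)_j\,\}.
\]
The \emph{rank} of $L$ is $\rank(L)=\sum_{j\in[d]}\dim V_j(U,L)$.
\end{definition}

The space $V_j(X,L)$ can only shrink when $X$ or $L$ shrinks. In each
position, a difference $x\sd y$ has either two characters or none. In
particular, a set $L$ with at most one character per position has
rank~$0$. We call $L$ \emph{narrow} if it has at most $k$ characters per
position.

\begin{lemma}\label{lem:tail}
In the setting of Theorem~\ref{thm:explicit}, suppose that $p\leq 1$. For
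each narrow $L$ and each real $m\geq 0$, we have
$\Pr[\rank(L)\geq m]\leq p^m$.
\end{lemma}

\begin{proof}
Rounding up, we may assume that $m$ is an integer. If $\rank(L)\geq m$,
then $h$ satisfies a system of $m$ equations $h(A)_j=0$, where each
$A\subseteq L$ is a difference of two keys, and where the sets $A$ used
with the same $j$ are linearly independent. There are at most
$(1+\binom k2)^c\leq k^{2c}$ differences inside $L$, hence at most
$(dk^{2c})^m$ such systems. As $L$ is narrow, the unknowns $h(\alpha)_j$
with $\alpha\in L$ and $j\in[d]$ are independent and uniform in $\Psi$.
A fixed system of $m$ linearly independent equations therefore holds with
probability $|\Psi|^{-m}$.
\end{proof}

\section{Many independent collisions}\label{sec:key}
Let $L_t(X)$ be the set of characters that occur in at least $t$ keys of
$X$. A character that occurs in $n$ keys lies in exactly $n$ of the sets
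$L_1(X),L_2(X),\ldots$, so
\begin{equation}\label{eq:levels}
  \sum_{t\geq 1}|L_t(X)|=c|X|.
\end{equation}
The following deterministic lemma says that every output value lost to
collisions contributes a dimension in one of these sets.

\begin{lemma}\label{lem:key}
For every key set $X$ and output position $j$,
\[
  |X|-|h(X)_j|\;\leq\;\sum_{t\geq 1}\dim V_j(X,L_t(X)).
\]
\end{lemma}

\begin{proof}[Proof that Lemma~\ref{lem:key} implies
Theorem~\ref{thm:explicit}]
We may assume $\delta<1$, and then $p<1$. Define $q\geq 0$ and $s>0$ by
$p^q=1/(c|\Phi|)$ and $p^s=\delta$. The definition of $\delta$ then says
that $qc+s/2=\eps d$. Consider the event that
\begin{equation}\label{eq:good}
  \rank(L)<q|L|+s\qquad\text{for all narrow }L.
\end{equation}
Sets with fewer than two characters have rank $0$, so by
Lemma~\ref{lem:tail}, this event fails with probability at most
\[
  \sum_{\ell\geq 2}\binom{c|\Phi|}{\ell}p^{q\ell+s}
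  \leq\delta\sum_{\ell\geq 2}\frac1{\ell!}<\delta.
\]

Suppose that \eqref{eq:good} holds. A single key has $d$ output position
characters, so let $2\leq|X|\leq k$. Every $L_t(X)$ is narrow. For
$t>|X|/2$, it has at most one character per position, hence rank $0$.
Summing Lemma~\ref{lem:key} over $j$, and applying \eqref{eq:good} and
\eqref{eq:levels}, we get
\[
  d|X|-|\Gamma(X)|
  \;\leq\sum_{1\leq t\leq|X|/2}\rank(L_t(X))
  \;<\;qc|X|+s|X|/2\;=\;\eps d|X|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
We use induction on $|X|$. If no two keys of $X$ collide in position $j$,
the left side is $0$. Otherwise take distinct $x,y\in X$ with
$h(x)_j=h(y)_j$. Let $\alpha$ be a character of $x\sd y$ that occurs in
the fewest keys of $X$, say in $n\geq 1$ of them. Delete these $n$ keys
from $X$.

The left side drops by at most $n$, since $|X|$ drops by $n$ and
$|h(X)_j|$ does not grow. On the right side, none of the spaces grows.
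For $t=1,\ldots,n$, the choice of $\alpha$ ensures that $x\sd y$ belonged
to $V_j(X,L_t(X))$ before the deletion. It does not belong afterwards,
since it contains $\alpha$ and no remaining key does. Thus $n$ of the
spaces lose a dimension, and the right side drops by at least $n$. By
induction the inequality holds after the deletion, so it held before.
\end{proof}

Theorems~\ref{thm:explicit} and~\ref{thm:main} are now proved.

\appendix
\section{From unique characters to independent hash values}
\label{app:siegel}
The following lemma is due to Siegel \cite[Lemma 2.6]{Sie04}, in the form
used in \cite[Lemma 2]{Tho13}. It is needed only for the application to
hashing, and the proof is the standard one.

\begin{lemma}[Siegel]
Fix $h:U\to\Psi^d$ such that all non-empty sets of at most $k$ keys have
a unique output position character. Let $r$ be a simple tabulation
function on $\Psi^d$ with $k$-independent tables $r_0,\ldots,r_{d-1}$.
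Then $r\circ h$ is $k$-independent.
\end{lemma}

\begin{proof}
Let $1\leq|X|\leq k$. Evaluating $r\circ h$ on $X$ reads at most $k$
entries of each table, so all the entries read are independent and
uniform. Some entry is read by just one key $x\in X$. Conditioned on the
other entries read, $r(h(x))$ is uniform, while the values on
$X\setminus\{x\}$ are fixed. The lemma follows by induction on $|X|$.
\end{proof}

\end{document}
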